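\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IT}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\e}{\varepsilon}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\scl}{\operatorname{sc}}
\newcommand{\arc}{\operatorname{arc}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gap}{\operatorname{gap}}

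\begin{document}

\keywords{Monochromatic sums and products, rational numbers, ultrafilter, twin set, maximal 2-cogroup, function representation.}
\subjclass{Primary 05D10; 22A15; 54D80.}

\title[Twin functions and monochromatic sums and products]{Twin Functions and Monochromatic Sums and Products in the Rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finite coloring of $\IQ$ for which no color class contains an infinite set together with its pairwise sums and products. So the infinite sums and products theorem is false in $\IQ$, which solves a problem left open by Hindman, Ivan and Leader. The construction works, with the same number of colors, in every countable field of characteristic zero. We also find a finite coloring of $\IC$ that excludes all bounded infinite sets. Hence the theorem of Bergelson, Hindman and Leader on measurable and Baire partitions of $(0,1)$ does not extend to arbitrary partitions. The main tool, defined for the affine group of a field, resembles the twin sets introduced by Banakh and Gavrylkiv.
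\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

By Hindman's theorem \cite{H74}, for each finite coloring of $\IN$ there is an infinite set whose finite sums have one color. The same is true for finite products, but one set need not serve both operations \cite{H80}. To state a sharper form of this fact, for a subset $X$ of a field put
$$\SP(X)=X\cup\{x+y,\;xy:x,y\in X,\;x\ne y\}.$$
Hindman \cite{H84} found a finite coloring of $\IN$ such that $\SP(X)$ is monochromatic for no infinite $X\subset\IN$. Shorter proofs are given in \cite{HIL} and \cite{RW}.

Monochromatic configurations are easier to find in $\IQ$ than in $\IN$, so counterexamples are harder to build. For {\em finite} sets the answer is positive. Bowen and Sabok \cite{BS} found monochromatic patterns $\{x,y,x+y,xy\}$ in $\IQ$, and Alweiss \cite{A} found arbitrarily large finite subsets of $\IQ$ with all sums and products of one color. The corresponding result for $\IN$ appears in the recent preprint \cite{O}.

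The infinite problem in $\IQ$ has remained open. Bergelson, Hindman and Leader \cite{BHL} gave a counterexample for the dyadic rationals. The best result known to us is due to Hindman, Ivan and Leader \cite{HIL}. They colored $\IQ$ so that no infinite set {\em whose denominators involve only finitely many primes} has all its finite sums and products of one color, and they asked what happens without this restriction. Our main theorem, applied to $K=\IQ$, answers their question.

\begin{theorem}\label{main} Each countable field $K$ of characteristic zero has a coloring in $2^{26}$ colors such that $\SP(X)$ is monochromatic for no infinite set $X\subset K$.
\end{theorem}

We have not tried to minimize the number of colors.

For the real line there is a positive result \cite{BHL}. If $(0,1)$ is partitioned into finitely many measurable sets, or finitely many sets with the Baire property, then some cell contains all finite sums and products of an infinite sequence. In the opposite direction, a coloring from \cite{HIL} excludes infinite sets of reals that are both bounded and bounded away from zero. The next theorem also covers sets accumulating at zero. It shows that the regularity assumption in \cite{BHL} cannot be omitted.

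\begin{theorem}\label{complex} The field $\IC$ has a finite coloring such that $\SP(X)$ is monochromatic for no bounded infinite set $X\subset\IC$.
\end{theorem}

The main idea has a parallel in the work of Banakh and Gavrylkiv \cite{BG} on superextensions. They call a subset $A$ of a group {\em $\I$-twin} if some shift of $A$ equals the complement of $A$ modulo an ideal $\I$. The shifts with this property form a {\em 2-cogroup}, that is, a difference $H^\pm\setminus H$ of two subgroups with $H$ of index $2$ in $H^\pm$. Their method is to choose a twin set for every maximal 2-cogroup and to evaluate the function representation of a maximal linked system on the chosen sets.

The maximal 2-cogroups of $\IZ$ are the sets $2^n+2^{n+1}\IZ$. To each of them we attach a twin function $F_n$ on $K$. Modulo an ideal, $F_n$ is almost unchanged by adding $x$, and it is almost reversed by multiplying by $x$ whenever $\ln|x|$ is close to $2^n+2^{n+1}\IZ$. If a monochromatic sequence tends to zero and $y$ occurs in it much later than $x$, then the appropriate number $n$ can be read off from either of $x+y$ and $xy$. The function $F_n$ then gives these two numbers different colors. This is done in Sections~\ref{s:twin} and \ref{s:constr}.

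Sequences that grow with respect to a fixed absolute value are treated in Sections~\ref{s:vs} and \ref{s:exp}. There we compare two quantities, one governed by the earlier term and the other by the later one. Comparisons of this kind underlie the colorings of \cite{H84} and \cite{HIL}, where the quantities are positions of digits. We use distances in compact groups instead.

\section{Homogeneous ultrafilters}

In this section we fix the notation and restate the problem in terms of ultrafilters. A countable field of characteristic zero embeds into $\IC$, so from now on $K$ is a subfield of $\IC$. All colorings have finitely many colors.

Let $\U$ be an ultrafilter on a set. A property $P(x,y)$ holds for {\em almost all pairs} if
$$\{x:\{y:P(x,y)\}\in\U\}\in\U.$$
This defines an ultrafilter on the set of pairs, so among finitely many alternatives one holds for almost all pairs. As usual \cite{HS}, a set $A$ belongs to $\U+\U$ (resp. $\U\cdot\U$) if $x+y\in A$ (resp. $xy\in A$) for almost all pairs. Limits in the variable $y$ are taken along $\U$.

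\begin{definition} A free ultrafilter $\U$ on $K$ is {\em homogeneous} for a coloring if some color class belongs to each of $\U$, $\U+\U$ and $\U\cdot\U$.
\end{definition}

If $X$ is infinite and $\SP(X)$ is monochromatic, then every free ultrafilter containing $X$ is homogeneous. An ultrafilter that is homogeneous for a tuple of colorings is homogeneous for each of them. The color of $0$ plays no role, so we define colorings of $K$ only on $K^\times=K\setminus\{0\}$.

For $t$ in $\IR$ or in the circle $\IT=\IR/\IZ$, let $\|t\|$ be the distance from $t$ to the nearest integer. We use two elementary colorings:
$$\scl(t)=\lfloor2\log_2t\rfloor\bmod4\quad(t>0),\qquad \arc(t)=\lfloor4t\rfloor\bmod4\quad(t\in\IT),$$
where we also put $\scl(0)=0$. They have the following properties:
\begin{itemize}
\item $\scl(s)\ne\scl(t)$ if $\sqrt2<t/s<2\sqrt2$;
\item $\arc(s)\ne\arc(t)$ if $\|s-t\|\ge1/4$.
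\end{itemize}

\begin{lemma}\label{limit} An ultrafilter that is homogeneous for the coloring $\scl|z|$ converges in $\IC\cup\{\infty\}$ to $0$ or to $\infty$.
\end{lemma}

\begin{proof} If $\U$ converges to $\zeta\in\IC\setminus\{0\}$, then $\U+\U$ converges to $2\zeta$. Points close to $\zeta$ and points close to $2\zeta$ have different colors.
\end{proof}

\section{Colorings of rational vector spaces}\label{s:vs}

In this section we show that one finite coloring can force countably many characters to vanish along an ultrafilter. Let $V$ be a vector space over $\IQ$ and let $\chi_k:V\to\IT$, $k\ge1$, be additive homomorphisms. Their {\em gauge} is the function
$$\rho(z)=\max_{k\ge1}100^{-k}\|\chi_k(z)\|.$$
It satisfies $|\rho(z+z')-\rho(z)|\le\rho(z')$. It tends to zero along an ultrafilter if and only if every $\chi_k$ does.

\begin{proposition}\label{force} There is a coloring $d$ of $V$ in $64$ colors with the following property. If $\V$ is an ultrafilter on $V$ and some color class belongs to both $\V$ and $\V+\V$, then $\rho$ tends to zero along $\V$.
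\end{proposition}

\begin{proof} Consider the function
$$N(z)=\max_{k\ge1,\;j\ge0}100^{-k}2^{-j}\|\chi_k(2^{-j}z)\|.$$
We have
\begin{equation}\label{eq:N}
\rho(z)\le N(z),\qquad\rho(2z)\le2\rho(z),\qquad N(2z)=\max\{\rho(2z),N(z)/2\},
\end{equation}
where the last equality is obtained by separating the terms with $j=0$. The intervals $J_k=(100^{-k}/10,\;10\cdot100^{-k})$ are pairwise disjoint. Put $d_0(z)=\arc\chi_k(z)$ if $N(z)\in J_k$, and $d_0(z)=0$ if there is no such $k$. Define
$$d(z)=\big(\scl N(z),\;\scl\rho(z),\;d_0(z)\big).$$

Let $G$ be the closure of the image of the homomorphism $\iota:z\mapsto(\chi_k(2^{-j}z))_{k,j}$ in a countable power of $\IT$. We can regard $\chi_k$, $\rho$ and $N$ as continuous functions on the compact group $G$, where (\ref{eq:N}) remains valid. Let $\theta$ be the limit of $\iota$ along $\V$. Then $2\theta$ is its limit along $\V+\V$.

Assume that $\rho(\theta)>0$. We get a contradiction by showing that $d(z)\ne d(z')$ whenever $\iota(z)$ is close to $\theta$ and $\iota(z')$ is close to $2\theta$. Choose $k$ such that $\rho(\theta)=\e\|\chi_k(\theta)\|$, where $\e=100^{-k}$. There are three possibilities.
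\smallskip

1) $N(\theta)\ge4\rho(\theta)$. Then $N(2\theta)=N(\theta)/2>0$ by (\ref{eq:N}), so the first coordinates of $d(z)$ and $d(z')$ differ.
\smallskip

2) $\|\chi_k(\theta)\|\le1/4$. Then $\|\chi_k(2\theta)\|=2\|\chi_k(\theta)\|$ and hence $\rho(2\theta)=2\rho(\theta)$. So the second coordinates differ.
\smallskip

3) $N(\theta)<4\rho(\theta)$ and $\|\chi_k(\theta)\|>1/4$. Then $\e/4<\rho(\theta)\le\e/2$, and (\ref{eq:N}) gives $\e/4<N(\theta)<2\e$ and $\e/8<N(2\theta)\le\e$. So both $N(z)$ and $N(z')$ lie in $J_k$. Since $\|\chi_k(2\theta)-\chi_k(\theta)\|>1/4$, the third coordinates differ.
\end{proof}

We shall apply this proposition to two spaces.

\begin{example}\label{exR} Let $V=\IR$ and $\chi_k(t)=t/2^k\bmod1$. Denote the gauge and the coloring by $\rho_\IR$ and $d_\IR$. The function $\rho_\IR$ is continuous on $\IR$ and vanishes only at $0$.
\end{example}

\begin{example}\label{exK} Let $V=K$ be a countable subfield of $\IC$. Enumerate $K^\times=\{a_k:k\ge1\}$ and put $\chi_k(z)=\operatorname{Re}(a_kz)\bmod1$. Denote the gauge and the coloring by $\rho_K$ and $d_K$. Taking $a_k=1/(2z)$, we see that $\rho_K(z)>0$ for $z\ne0$. Multiplication by $x\in K^\times$ permutes the characters $\chi_k$. Hence $\lim_y\rho_K(y)=0$ implies $\lim_y\rho_K(xy)=0$.
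\end{example}

\section{Expanding ultrafilters}\label{s:exp}

In this section the field $K$ is countable and $\nu:K^\times\to(0,\infty)$ is an arbitrary function.

\begin{definition} A free ultrafilter $\U$ on $K$ is {\em $\nu$-expanding} if
\begin{enumerate}
\item $1<\lim_y\nu(y)\le\infty$;
\item $\nu(xy)=\nu(x)\nu(y)$ for almost all pairs;
\item in case $\lim_y\nu(y)=\infty$, we have $|\nu(x+y)-\nu(y)|\le\nu(x)$ for almost all pairs.
\end{enumerate}
\end{definition}

For example, an ultrafilter that converges to $\infty$ is expanding for the usual absolute value. Put
$$b_\nu(z)=\begin{cases}1&\mbox{if $\rho_\IR(\ln\nu(z))<\rho_K(z)$},\\0&\mbox{otherwise}.\end{cases}$$

\begin{proposition}\label{expand} No $\nu$-expanding ultrafilter is homogeneous for the coloring $\big(d_K(z),\,d_\IR(\ln\nu(z)),\,b_\nu(z)\big)$.
\end{proposition}

\begin{proof} Assume that $\U$ is $\nu$-expanding and homogeneous, and put $\lambda=\ln\nu$. Proposition~\ref{force}, applied to $d_K$, gives $\lim_y\rho_K(y)=0$. By (2), the image of $\U\cdot\U$ under $\lambda$ is $\lambda(\U)+\lambda(\U)$. So the same proposition, applied to $d_\IR$, gives $\lim_y\rho_\IR(\lambda(y))=0$.

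By (1), the limit of $\lambda(y)$ is positive. It cannot be finite, because $\rho_\IR$ is continuous and vanishes only at $0$. So (3) applies, and for almost all $x$ we have $\lambda(x)>0$ and $\lim_y(\lambda(x+y)-\lambda(y))=0$. Together with (2) and Example~\ref{exK}, this shows that for almost all $x$
$$
\begin{aligned}
&\lim_y\rho_\IR(\lambda(x+y))=0,&\quad&\lim_y\rho_K(x+y)=\rho_K(x)>0,\\
&\lim_y\rho_\IR(\lambda(xy))=\rho_\IR(\lambda(x))>0,&&\lim_y\rho_K(xy)=0.
\end{aligned}
$$
Hence $b_\nu(x+y)=1$ and $b_\nu(xy)=0$ for almost all pairs, which contradicts the homogeneity of $\U$.
\end{proof}

\section{Twin functions and the function representation}\label{s:twin}

In this section $K$ is any subfield of $\IC$. By $\Aff(K)$ we denote the group of maps $y\mapsto ay+b$, identified with the pairs $(a,b)\in K^\times\times K$. A {\em character} of $K^\times$ is a homomorphism $K^\times\to\IT$. An {\em ideal} on $K$ is a family of subsets closed under taking subsets and finite unions; it need not be proper.

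\begin{definition} Let $f$ be a character of $K^\times$ and $\I$ be an ideal on $K$. A function $F:K\to\IT$ is {\em $(f,\I)$-twin} if
$$\{y\in K:\|F(ay+b)-F(y)-f(a)\|>\e\}\in\I$$
for all $(a,b)\in\Aff(K)$ and $\e>0$.
\end{definition}

Suppose that $F$ and $f\ne0$ take values in $\{0,1/2\}$ and that $\I$ is invariant and proper. Then $F^{-1}(0)$ is an $\I$-twin set as in \cite{BG}: modulo $\I$, it is exchanged with its complement by the 2-cogroup $\{(a,b):f(a)=1/2\}$.

Following \cite{BG}, we represent an ultrafilter $\U$ on $K$ by an operator $\Phi_\U$. It assigns to $F:K\to\IT$ the function
$$\Phi_\U F:\Aff(K)\to\IT,\qquad\Phi_\U F(a,b)=\lim_yF(ay+b).$$
If $F$ is $(f,\I)$-twin and $\U\cap\I=\emptyset$, then $\Phi_\U F(a,b)=\Phi_\U F(1,0)+f(a)$. In particular,
\begin{equation}\label{eq:twin}
\lim_y\big(F(xy)-F(x+y)\big)=\Phi_\U F(x,0)-\Phi_\U F(1,x)=f(x)
\end{equation}
for every $x\in K^\times$.

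To the maximal 2-cogroup $2^n+2^{n+1}\IZ$ of $\IZ$, $n\ge0$, we attach the character
$$f_n(a)=\frac{\ln|a|}{2^{n+1}}\bmod1.$$
We say that a sequence $\mathbf F=(F_n)_{n\ge0}$ of functions $K\to\IT$ {\em splits} $\U$ if almost every $x$ satisfies
$$\lim_y\big(F_n(xy)-F_n(x+y)\big)=f_n(x)\quad\mbox{for all $n\ge0$}.$$
By (\ref{eq:twin}), this is the case if each $F_n$ is $(f_n,\I)$-twin and $\U\cap\I=\emptyset$.

For $z\in K^\times$ let $m(z)=\lfloor\ln|z|+1/2\rfloor$. If $m(z)\ne0$, let $n(z)$ be the unique $n$ with $m(z)\in2^n+2^{n+1}\IZ$. Otherwise put $n(z)=0$. The whole sequence $\mathbf F$ now determines a single coloring in four colors:
$$c_{\mathbf F}(z)=\arc F_{n(z)}(z).$$

\begin{theorem}\label{split} If a free ultrafilter $\U$ on $K$ converges to $0$ and is split by $\mathbf F$, then it is not homogeneous for the coloring $\big(d_\IR(\ln|z|),\,c_{\mathbf F}(z)\big)$.
\end{theorem}

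\begin{proof} Assume that $\U$ is homogeneous. Proposition~\ref{force}, applied to the image of $\U$ under $\ln|\cdot|$, gives
\begin{equation}\label{eq:log}
\lim_y\big\|2^{-k}\ln|y|\big\|=0\quad\mbox{for all $k\ge0$}.
\end{equation}
Also $\lim_y\ln|y|=-\infty$. So almost every $x$ satisfies the splitting condition and has $\ln|x|=m(x)+\delta$ with $m(x)\ne0$ and $|\delta|<1/4$. Fix such an $x$ and put $n=n(x)$.

Since $\lim_y\ln|x+y|=\ln|x|$, we have $m(x+y)=m(x)$ for almost all $y$. By (\ref{eq:log}), for almost all $y$ the number $\ln|y|$ is at distance $<1/4$ from $2^{n+1}\IZ$, and then $m(xy)\equiv m(x)\pmod{2^{n+1}}$. Consequently,
$$n(x+y)=n(xy)=n\quad\mbox{for almost all $y$}.$$
On the other hand, $f_n(x)=1/2+\delta/2^{n+1}$ in $\IT$, so $\|f_n(x)\|>3/8$. The splitting condition gives $\|F_n(xy)-F_n(x+y)\|>1/4$ for almost all $y$. Thus $c_{\mathbf F}(xy)\ne c_{\mathbf F}(x+y)$ for almost all pairs, a contradiction.
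\end{proof}

\section{Constructing twin functions}\label{s:constr}

In this section we construct twin functions for two ideals on a countable field. Then we show that every free ultrafilter meeting both ideals is expanding. We start with two general lemmas.

\begin{lemma}\label{free} Let $E\subset L$ be fields and $f$ be a character of $E^\times$. There is a function $F:L\setminus E\to\IT$ such that $F(ay+b)=F(y)+f(a)$ for all $y\in L\setminus E$ and $(a,b)\in\Aff(E)$.
\end{lemma}

\begin{proof} The group $\Aff(E)$ acts freely on $L\setminus E$. Choose a point $y_0$ in each orbit and put $F(ay_0+b)=f(a)$.
\end{proof}

The second lemma is a standard equidistribution argument.

\begin{lemma}\label{approx} Let $H$ be a discrete abelian group and $O$ be a non-empty open subset of its dual group $\widehat H$. There is a finite set $B\subset H\setminus\{1\}$ such that for every subgroup $U\subset H$ disjoint from $B$, the annihilator $U^\perp\subset\widehat H$ meets $O$.
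\end{lemma}

\begin{proof} By the Stone--Weierstrass theorem, there is a real-valued trigonometric polynomial
$$P(\chi)=c+\sum_{b\in B}c_be^{2\pi i\chi(b)},\qquad1\notin B,$$
which is negative outside $O$ and has positive Haar integral $c$. If $U\cap B=\emptyset$, then each $b\in B$ defines a non-trivial character of $U^\perp$. So the Haar integral of $P$ over $U^\perp$ also equals $c$. Hence $P$ is positive at some point of $U^\perp$, and this point lies in $O$.
\end{proof}

For the rest of this section $K$ is countable. Fix a transcendence basis $T$ of $K$ over $\IQ$, possibly empty. Write $K$ as the union of a chain
$$\IQ(T)=K_0\subset K_1\subset\cdots$$
of finite extensions of $K_0$, where the inclusions need not be strict. Let $\I_1$ be the ideal of sets contained in some $K_r$.

The ring $\IZ[T]$ is a countable unique factorization domain. Consider on $K_0$ the non-archimedean absolute values $2^{-\operatorname{ord}_\pi}$, where $\pi$ runs over the irreducible elements of $\IZ[T]$ up to sign. Add to them the absolute value $2^{\deg}$ given by the total degree, which is trivial if $T=\emptyset$. Enumerate all of them as $|\cdot|_i$, $i\ge1$. An element $g\in K_0$ satisfies $|g|_i\le1$ for all but finitely many $i$, and it does so for all $i$ if and only if $g\in\IZ$.

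Let $W_i$ be the set of extensions of $|\cdot|_i$ to $K$, and put
$$M_i(z)=\max_{w\in W_i}|z|_w.$$
We recall some standard facts on extensions of absolute values, see \cite[Ch.~XII]{L}. The numbers $|z|_w$, $w\in W_i$, are the absolute values of the roots of the minimal polynomial of $z$ over $K_0$, taken in an algebraic closure of the completion of $K_0$. So the maximum exists, and $M_i(z)\le1$ if and only if all coefficients $g$ of this polynomial satisfy $|g|_i\le1$. The elements of $W_i$ have only finitely many restrictions to each $K_r$, and these restrictions have discrete value groups.

It follows that $M_i(z)\le1$ for all but finitely many $i$. Define the {\em index} $\ind(z)$ as the largest $i$ with $M_i(z)>1$, and put $\ind(z)=0$ if there is no such $i$. The elements of index $0$ are exactly the algebraic integers in $K$. For an algebraic integer $z$, let $M_0(z)$ be the largest modulus of its complex conjugates. Finally, put
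$$\nu(z)=M_{\ind(z)}(z)\quad(z\in K^\times),$$
and let $\I_2$ be the ideal of sets on which the index is bounded.

\begin{example} Let $K=\IQ$ and enumerate the primes in increasing order. Then $\nu(z)=|z|$ for integers. For other rationals $\nu(z)=2^k$, where $k$ is the exponent of the largest prime in the denominator of $z$. The ideal $\I_2$ consists of the sets whose denominators involve finitely many primes. So the ultrafilters disjoint from $\I_2$ correspond to the case left open in \cite{HIL}.
\end{example}

\begin{proposition}\label{exist} For every character $f$ of $K^\times$ there exist
\begin{enumerate}
\item[\textup{(1)}] an $(f,\I_1)$-twin function;
\item[\textup{(2)}] an $(f,\I_2)$-twin function.
\end{enumerate}
\end{proposition}

\begin{proof} 1. Put $F=0$ on $K_0$ and define $F$ on each $K_{r+1}\setminus K_r$ by Lemma~\ref{free}. If $(a,b)\in\Aff(K_r)$, then $F(ay+b)=F(y)+f(a)$ for all $y\notin K_r$.
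\smallskip

2. For $i\ge1$ and $w\in W_i$ consider the subgroup $U_w=\{z\in K:|z-1|_w<1\}$ of $K^\times$. Fix a metric on the compact metrizable dual group of $K^\times$, and let $\chi_w$ be a point of $U_w^\perp$ nearest to $f$.

For any $z\in K^\times$ and all large $i$ we have $M_i(z)\le1$ and $M_i(1/z)\le1$, so $|z|_w=1$ for all $w\in W_i$. In particular, a fixed element $b\ne1$ of $K^\times$ lies in no $U_w$ with $w\in W_i$ once $i$ is large. By Lemma~\ref{approx}, $\chi_w\to f$ as $i\to\infty$, uniformly in $w\in W_i$.

For $z\in K$ of index $i\ge1$ let $\Pi(z)=\{w\in W_i:|z|_w>1\}$. Using a choice function, select an element $w(z)\in\Pi(z)$ that depends only on the set $\Pi(z)$, and put
$$F(z)=\chi_{w(z)}(z).$$
On the elements of index $0$ put $F=0$.

Fix $(a,b)\in\Aff(K)$. Choose $i_0\ge1$ such that $|a|_w=1$ and $|b|_w\le1$ for all $w\in\bigcup_{i\ge i_0}W_i$. For such $w$ the inequalities $|y|_w>1$ and $|ay+b|_w>1$ are equivalent. So if $\ind(y)\ge i_0$, then $\ind(ay+b)=\ind(y)$ and $\Pi(ay+b)=\Pi(y)$. Hence the same $w$ is selected for $y$ and for $ay+b$. Since $(ay+b)/(ay)\in U_w$, we get
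$$F(ay+b)-F(y)=\chi_{w(y)}(a).$$
The right-hand side tends to $f(a)$ as $\ind(y)\to\infty$. So $F$ is $(f,\I_2)$-twin.
\end{proof}

\begin{proposition}\label{rest} A free ultrafilter $\U$ on $K$ that meets both $\I_1$ and $\I_2$ is $\nu$-expanding.
\end{proposition}

\begin{proof} There are $r$ and $i$ such that almost all $y$ belong to $K_r$ and have index $i$.
\smallskip

1) Let $i\ge1$. The elements of $W_i$ have finitely many restrictions to $K_r$. So there are $w\in W_i$ and a set $Y\in\U$ of elements of $K_r$ of index $i$ such that $\nu(y)=|y|_w>1$ on $Y$. Since the value group of $w$ on $K_r$ is discrete, $\lim_y\nu(y)>1$.

Let $x,y\in Y$. For $j>i$ we have $M_j(xy)\le1$ and $M_j(x+y)\le1$. Since both maxima $M_i(x)$ and $M_i(y)$ are attained at $w$, we get $M_i(xy)=M_i(x)M_i(y)>1$. Hence $xy$ has index $i$ and $\nu(xy)=\nu(x)\nu(y)$. If $\nu(y)>\nu(x)$, then the ultrametric inequality gives $M_i(x+y)=M_i(y)$, and so $\nu(x+y)=\nu(y)$.
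\smallskip

2) Let $i=0$. A polynomial that is irreducible over $\IQ$ remains irreducible over $\IQ(T)$. So the algebraic numbers in $K_r$ have bounded degrees and form a number field $L$. The ring of integers of $L$ belongs to $\U$, and on its non-zero elements
$$\nu(z)=\max_\sigma|\sigma(z)|,$$
where $\sigma$ runs over the finitely many embeddings $L\to\IC$. Only finitely many integers of $L$ satisfy a given bound on $\nu$, so $\lim_y\nu(y)=\infty$. For almost all $y$ the maximum is attained at the same $\sigma$, which gives $\nu(xy)=\nu(x)\nu(y)$ for almost all pairs. The remaining condition follows from the triangle inequality.
\end{proof}

\section{Colorings of countable fields}

We can now prove Theorem~\ref{main} in the following form.

\begin{theorem}\label{ultra} Each countable subfield $K\subset\IC$ has a coloring in $2^{26}$ colors with no homogeneous ultrafilter.
\end{theorem}

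\begin{proof} Let $\nu$, $\I_1$, $\I_2$ be as in Section~\ref{s:constr}. For $j\in\{1,2\}$ use Proposition~\ref{exist} to choose a sequence $\mathbf F_j$ whose $n$-th term is $(f_n,\I_j)$-twin. Color $z\in K^\times$ by the tuple
$$\big(\scl|z|,\;d_K(z),\;d_\IR(\ln|z|),\;d_\IR(\ln\nu(z)),\;b_{|\cdot|}(z),\;b_\nu(z),\;c_{\mathbf F_1}(z),\;c_{\mathbf F_2}(z)\big).$$
This uses at most $4\cdot64^3\cdot2^2\cdot4^2=2^{26}$ colors.

Assume that $\U$ is homogeneous. By Lemma~\ref{limit}, it converges to $0$ or $\infty$. The limit $\infty$ is excluded by Proposition~\ref{expand} applied to $|\cdot|$. So $\U$ converges to $0$, and by Theorem~\ref{split} it is split by neither $\mathbf F_1$ nor $\mathbf F_2$. Then (\ref{eq:twin}) shows that $\U$ meets both $\I_1$ and $\I_2$. By Proposition~\ref{rest}, $\U$ is $\nu$-expanding, which contradicts Proposition~\ref{expand}.
\end{proof}

The following consequence was proved for $\IN$ by Hindman \cite{H79}.

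\begin{corollary} No free ultrafilter $\U$ on a countable field of characteristic zero satisfies $\U+\U=\U=\U\cdot\U$.
\end{corollary}

\section{Colorings of the complex plane}

In this section we prove Theorem~\ref{complex}. Fix a transcendence basis $T\subset[0,1]$ of $\IC$ over $\IQ$. For $S\subset T$ let $K_S$ be the algebraic closure of $\IQ(S)$ in $\IC$, and for $s\in T$ let $E_s=K_{T\setminus\{s\}}$. The set
$$\supp z=\{s\in T:z\notin E_s\}$$
is finite, and $z\in K_{\supp z}$. For non-zero $x,y$, the supports of $x+y$ and $xy$ lie in the union of $\supp x$ and $\supp y$ and contain their symmetric difference.

\begin{lemma}\label{cancel} Let $\U$ be a free ultrafilter on $\IC$ and $s\in T$. If $s\in\supp y$ for almost all $y$, then $s\in\supp(x+y)\cap\supp(xy)$ for almost all pairs.
\end{lemma}

\begin{proof} If $x+y\in E_s$ for almost all pairs, then we can successively choose $x,x',x''\notin E_s$ whose three pairwise sums lie in $E_s$. Then $2x\in E_s$, a contradiction. For products the same argument gives $x^2\in E_s$, which is impossible because $E_s$ is algebraically closed.
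\end{proof}

We shall select a twin function by means of the closest pair in the support. A device of this kind was used for uncountable sumsets in \cite{SW}. Order the two-element subsets of $[0,1]$ by their diameters, breaking ties by the left point. For a finite set $S\subset T$ with $|S|\ge2$, let $e(S)$ be its least two-element subset and $\gap(S)$ be the diameter of $e(S)$. If $|S|<2$, put $\gap(S)=1$. Note that $e(S)\subset S'\subset S$ implies $e(S')=e(S)$.

\begin{lemma}\label{pair} Let $\U$ be a free ultrafilter on $\IC$ such that the support is constant on no member of $\U$. Then for almost all pairs the sets $e(\supp(x+y))$ and $e(\supp(xy))$ are defined, are equal, and contain a point of $\supp y\setminus\supp x$.
\end{lemma}

\begin{proof} A finite set has finitely many subsets, so $\supp y\not\subset\supp x$ for almost all pairs. Put $S=\supp x\cup\supp y$. It suffices to show that for almost all pairs $e(S)$ lies in both $\supp(x+y)$ and $\supp(xy)$ but not in $\supp x$. Let $\delta=\lim_y\gap(\supp y)$.
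\smallskip

1) Assume that $\delta>0$. Divide $[0,1]$ into finitely many intervals of length $<\delta/2$. Almost all supports have gap $>\delta/2$ and meet the same intervals. So for almost all pairs some point of $\supp y\setminus\supp x$ shares an interval with a point of $\supp x$, and $\gap(S)<\delta/2$. Then $e(S)$ is contained in neither $\supp x$ nor $\supp y$. Hence it lies in their symmetric difference, which gives the assertion.
\smallskip

2) Assume that $\delta=0$. Then both points of $e(\supp y)$ converge along $\U$ to some $s^*\in[0,1]$. For almost all pairs $\gap(S)<\gap(\supp x)$, so $e(S)=\{s,s'\}$ with $s'\in\supp y\setminus\supp x$. If $s\notin\supp x\cap\supp y$ for almost all pairs, then $e(S)$ again lies in the symmetric difference.

Otherwise, for almost all pairs $s\in\supp x\cap\supp y$, and so $e(S)=e(\supp y)$. For a fixed $x$ and almost all $y$ the set $e(\supp y)$ misses the finite set $\supp x\setminus\{s^*\}$. Hence $s=s^*$ for almost all pairs, and $s^*\in\supp y$ for almost all $y$. Lemma~\ref{cancel} shows that $s$ belongs to $\supp(x+y)$ and $\supp(xy)$ for almost all pairs. So does $s'$, being in the symmetric difference.
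\end{proof}

\begin{proof}[Proof of Theorem~\ref{complex}] For every finite $S\subset T$ choose a coloring $c_S:K_S\to\{1,\dots,2^{26}\}$ as in Theorem~\ref{ultra}. For $s\in T$ and $n\ge0$ let $F_{n,s}:\IC\setminus E_s\to\IT$ be the function given by Lemma~\ref{free} for the character $f_n$. If $e(\supp z)=\{s_1,s_2\}$ with $s_1<s_2$, put
$$F^j_n(z)=F_{n,s_j}(z)\quad\mbox{for $j\in\{1,2\}$}.$$
If $|\supp z|<2$, put $F^j_n(z)=0$. Let $\mathbf F^j=(F^j_n)_{n\ge0}$ and color $z\ne0$ by the tuple
$$\big(\scl|z|,\;d_\IR(\ln|z|),\;c_{\supp z}(z),\;c_{\mathbf F^1}(z),\;c_{\mathbf F^2}(z)\big).$$

Assume that $\SP(X)$ is monochromatic for a bounded infinite set $X$, and take a free ultrafilter $\U\ni X$. It is homogeneous and converges to $0$ by Lemma~\ref{limit}.

Suppose first that almost all $y$ have the same support $S$. By Lemma~\ref{cancel}, the elements $x+y$ and $xy$ have support $S$ for almost all pairs. Then the trace of $\U$ on $K_S$ is homogeneous for $c_S$, contrary to the choice of $c_S$.

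So Lemma~\ref{pair} applies. It gives $j\in\{1,2\}$ such that for almost all pairs the elements $x+y$ and $xy$ determine the same point $s=s_j$, and moreover $x\in E_s$, $y\notin E_s$. For these pairs and all $n\ge0$,
$$F^j_n(xy)-F^j_n(x+y)=F_{n,s}(xy)-F_{n,s}(x+y)=f_n(x).$$
Thus $\mathbf F^j$ splits $\U$, which contradicts Theorem~\ref{split}.
\end{proof}

\section{Some Open Problems}

Example~\ref{exK} uses the countability of the field, and for this reason we cannot exclude real sequences that tend to infinity.

\begin{problem} Does Theorem~\ref{complex} remain true for unbounded sets?
\end{problem}

In $\IN$ the pairwise sums and products alone already fail to be partition regular, see \cite{H84}, \cite{RW}. Our proof also uses the color of the set $X$ itself, through Lemma~\ref{limit} and Proposition~\ref{force}.

\begin{problem} Does every finite coloring of $\IQ$ admit an infinite set $X$ such that $\{x+y,\;xy:x,y\in X,\;x\ne y\}$ is monochromatic?
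\end{problem}

\begin{problem} Does the algebraic closure of a finite field have a finite coloring such that $\SP(X)$ is monochromatic for no infinite set $X$?
\end{problem}

\end{document}
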